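\documentclass[reqno,12pt]{amsart}
\usepackage[body={16cm,22cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cU}{\mathcal U}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Strong approximation for Markoff surfaces]
{Failure of strong approximation for Markoff surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
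Colliot-Th\'el\`ene, Wei and Xu showed that the integral solutions of
$x^2+y^2+z^2-xyz=m$ never satisfy strong approximation, whatever finite set
of places is omitted. We give a short elementary proof, which treats all
integers $m$ together and needs no description of reduced solutions: for large
primes $p$ and $q$, the lattice $p\Z\times pq\Z\times q\Z$ contains no nonzero
solution, because one Vieta involution would make it smaller. The same method
removes Schinzel's hypothesis from their result on reduction modulo a prime.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $m$, write $\cU_m$ for the closed subscheme of
$\mathbb A^3_{\Z}$ with equation
\begin{equation}\label{markoff}
x^2+y^2+z^2-xyz=m .
\end{equation}
Its generic fibre $U_m$ is a Markoff surface. The equation is monic and
quadratic in each variable, and exchanging the two roots gives the three Vieta
involutions, which send $(x,y,z)$ to
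\[
(yz-x,\,y,\,z),\qquad (x,\,xz-y,\,z),\qquad (x,\,y,\,xy-z).
\]

Put $\cU_m(A_\Z)=\prod_{p\le\infty}\cU_m(\Z_p)$, with $\Z_\infty=\R$.
Replacing the real factor by its set of connected components gives a space
$\cU_m(A_\Z)_\bullet$. The Brauer--Manin set $\cU_m(A_\Z)_\bullet^{\Br}$
consists of the points $(P_p)$ of this space such that
$\sum_{p\le\infty}\mathrm{inv}_p\,\alpha(P_p)=0$ for all $\alpha\in\Br(U_m)$.
It contains the image of $\cU_m(\Z)$ (see \cite[\S 1]{CTX}).

\medskip

Let us recall the earlier work.

(1) Descent by Vieta involutions goes back to Markoff \cite{Ma}, Hurwitz
\cite{Hu} and Mordell \cite{Mo}. Ghosh and Sarnak \cite{GS} developed it into
a reduction theory, with explicit fundamental sets whose shape depends on the
sign of $m$.

(2) Bourgain, Gamburd and Sarnak \cite{BGS} studied the action of these
involutions modulo $p$, and brought out the special role of the finite orbits
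over $\Qbar$.

(3) Failures of strong approximation were deduced from quadratic reciprocity
in \cite{GS}. Loughran and Mitankin \cite{LM} obtained such failures for almost
all $m$ from the Brauer--Manin obstruction.

(4) Colliot-Th\'el\`ene, Wei and Xu proved the following two statements
\cite[Theorem~1.1 and Corollary~1.2]{CWX}.

\begin{thm}\label{main}
Let $m$ be an integer with $\cU_m(A_\Z)\neq\emptyset$, and let $S$ be a finite
set of places of $\Q$. Then $\cU_m(\Z)$ is not dense in
$\prod_{p\notin S}\cU_m(\Z_p)$.
\end{thm}

\begin{cor}\label{maincor}
If $m\neq0,4$ and the set $\cU_m(A_\Z)_\bullet^{\Br}$ is nonempty, then
$\cU_m(\Z)$ is dense neither in this set nor in its projection to
$\prod_{p<\infty}\cU_m(\Z_p)$.
\end{cor}

These contrast with a recent theorem of Wei \cite{W}, according to which
strong approximation with Brauer--Manin obstruction does hold for Campana
points of finite weight on the smooth projective Markoff surfaces.

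\medskip

The purpose of this note is to simplify the proof of Theorem \ref{main}. The
only earlier proof we know, that of \cite[\S 6]{CWX}, has three branches. For
$m\ne0$ one chooses an auxiliary integer $A$, subject to divisibility
conditions and inequalities, and considers the solutions congruent modulo
$A^2-m$ to a permutation of $(\pm A,0,0)$. For $m>0$ these are excluded by a
reduction theorem proved for the purpose, followed by an examination of the
reduced points. For $m<0$ they are excluded by the reduction theory and the
bounds of \cite{GS}. For $m=0$ a different congruence is combined with
Markoff's classification of the solutions.

From that proof we keep the idea of approximating points on the coordinate
axes, and of showing by descent that this cannot be done. What we change is
that we use \emph{two different axes at two different primes}. An integral
point which lies on the $z$-axis modulo $p$ and on the $x$-axis modulo $q$
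belongs to
\[
p\Z\times pq\Z\times q\Z .
\]
This lattice is stable under the Vieta involutions, and every nonzero
coordinate of each of its points is large. So small nonzero coordinates never
have to be examined, and one crude estimate on absolute values, valid for
every $m$, replaces the reduction theory. The whole proof takes about a page,
and the only outside result it uses is Hensel's lemma for square roots.

The same estimate gives the next statement. For infinitely many $p$, it is
proved in \cite[Proposition~6.3]{CWX} on the assumption that $T^2-m$ takes
infinitely many prime values, which is a case of Schinzel's hypothesis.

\begin{thm}\label{modp}
Suppose that $m$ is not a square. Let $p$ be any prime with
$p^2>\max(2|m|,50)$ such that $m\equiv a^2\not\equiv0\pmod p$ for some integer
$a$; there are infinitely many such primes. Then the point $(a,0,0)$ of
$\cU_m(\Z/p)$ does not lift to $\cU_m(\Z)$.
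\end{thm}

\medskip

\noindent{\bf Notation.} Throughout, $m$ is fixed and
\[
M=\max(|m|,25).
\]
A point is called nonzero if it differs from $(0,0,0)$. We write
$g=\Gal(\Qbar/\Q)$. For a $\Q$-variety $V$, we write $\overline V$ for its base
change to $\Qbar$, $\Br_0(V)$ for the image of $\Br(\Q)$ in
$\Br(V)=H^2(V,\mathbb G_m)$, and $\Br_1(V)$ for the kernel of
$\Br(V)\to\Br(\overline V)$. Cohomology of schemes is \'etale cohomology.

\medskip

\noindent{\bf Structure of the paper.} The proof of Theorem \ref{main} is
entirely contained in \S\ref{two}. In \S\ref{one} we work at a single prime and
prove Theorem \ref{modp}. In \S\ref{brauer} we deduce Corollary \ref{maincor}.
That deduction follows known lines, and is included so that no result of
\cite{CWX} has to be assumed.

\section{Failure of strong approximation I, two primes}\label{two}

\begin{lem}\label{descent}
Let $E\subset\cU_m(\Z)$ be stable under the three Vieta involutions. Suppose
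that $t^2>M$ whenever $t$ is a nonzero coordinate of a point of $E$. Then $E$
has no nonzero point.
\end{lem}

\begin{proof}
Otherwise, choose a nonzero point $(x,y,z)\in E$ with $|x|+|y|+|z|$ minimal.
Relabelling the coordinates throughout $E$, we may assume
$|x|\le|y|\le|z|$. If $x=0$, then $m=y^2+z^2>M$, which is absurd. Hence
$|x|\ge6$ and $y^2\geq x^2>|m|$.

Put $z'=xy-z$. By \eqref{markoff} we have $zz'=x^2+y^2-m$. Therefore
\[
|z'|<\frac{3y^2}{|z|}\le 3|y|,
\qquad\text{and so}\qquad
|z|\ge|xy|-|z'|>3|y|>|z'| .
\]
Thus $(x,y,z')$ is a smaller nonzero point of $E$, a contradiction.
\end{proof}

\begin{lem}\label{primes}
There are infinitely many primes $p$ such that $m-p^2$ is a square in $\Z_p$.
\end{lem}

\begin{proof}
This is Euclid's argument. Let $c$ be a nonzero integer, let $n\ge2$, and let
$p$ be a prime factor of $c\,(n!)^2-1$. Then $p>n$, and $c$ is a nonzero square
modulo $p$. By Hensel's lemma every integer congruent to $c$ modulo $p$ is a
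square in $\Z_p$. Take $c=m$ if $m\neq0$, and $c=-1$ if $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose distinct primes $p,q\notin S$ as in Lemma \ref{primes}, with
$p^2,q^2>M$. Let $W$ be the open subset of $\prod_{v\notin S}\cU_m(\Z_v)$
defined by the following conditions on the components at $p$ and $q$:
\[
x_p,\,y_p\in p\Z_p,\qquad x_p\ne0,\qquad y_q,\,z_q\in q\Z_q .
\]
It is nonempty. Indeed, one may take $(p,0,\sqrt{m-p^2})$ at $p$ and
$(\sqrt{m-q^2},0,q)$ at $q$, and the other factors are nonempty by hypothesis.

An integral point lying in $W$ would be a nonzero point of
\[
E=\cU_m(\Z)\cap(p\Z\times pq\Z\times q\Z).
\]
For $(x,y,z)\in E$ we have $p\mid yz$, $pq\mid xz$ and $q\mid xy$, so $E$ is
stable under the Vieta involutions. Each coordinate is a multiple of $p$ or of
$q$, so it is zero or has square greater than $M$. By Lemma \ref{descent}, $E$
has no nonzero point. Hence $W$ contains no integral point.
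\end{proof}

\begin{rem}
The stability of $E$ expresses the classical fact that a Vieta involution
preserves the common divisors of any two coordinates. This is how one proves
that the entries of a Markoff triple are pairwise coprime (see \cite{A}).
Lemma \ref{descent} is a rough form of the descent step of
\cite{Ma,Hu,Mo}; compare \cite[\S 2]{GS}.
\end{rem}

\begin{rem}
The obstruction is explicit. For $m=4$ one may take $p=7$ and $q=11$. The
point $(35,0,44)$ satisfies \eqref{markoff} modulo $77$, and is not congruent
modulo $77$ to any integral solution.
\end{rem}

\section{Failure of strong approximation II, one prime}\label{one}

When $m\ne4$ one prime is enough, because the equation itself forces the
remaining coordinate to be large.

\begin{prop}\label{single}
Let $m\neq4$, and let $p$ be a prime with $p^2>2M$. If $(x,y,z)\in\cU_m(\Z)$
and $p$ divides $y$ and $z$, then $y=z=0$.
\end{prop}

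\begin{proof}
Let $E$ be the set of integral solutions which lie in
$\Z\times p\Z\times p\Z$ but not in $\Z\times\{0\}\times\{0\}$. Each Vieta
involution maps each of these two groups onto itself, hence preserves $E$.

Let $(x,y,z)\in E$. The integer
\[
m-x^2=y^2-xyz+z^2
\]
is divisible by $p^2$. If it were zero, then $y/z$ or $z/y$ would be a rational
root of $T^2-xT+1$. Such a root is $\pm1$, so we would have $x=\pm2$ and
$m=x^2=4$. Hence $|m-x^2|\ge p^2$, and $x^2\ge p^2-|m|>M$. Each of $y$ and $z$
is zero or has square at least $p^2>M$. By Lemma \ref{descent}, $E$ has no
nonzero point, that is, $E$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modp}]
By Proposition \ref{single}, an integral lift of $(a,0,0)$ would have the form
$(x,0,0)$, and then $m=x^2$ would be a square. The infinitude of the primes in
question follows from Lemma \ref{primes}, since $m\neq 0$.
\end{proof}

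\begin{cor}
If $m\ne4$, there are infinitely many primes $p$ such that $\cU_m(\Z)$ is not
dense in $\cU_m(\Z_p)$.
\end{cor}

\begin{proof}
Take $p$ as in Lemma \ref{primes} with $p^2>2M$. The open subset of
$\cU_m(\Z_p)$ defined by $y,z\in p\Z_p$ and $z\ne0$ contains
$(\sqrt{m-p^2},0,p)$. By Proposition \ref{single} it contains no integral
point.
\end{proof}

\begin{rem}
Proposition \ref{single} is false for $m=4$, as the solutions $(2,p,p)$ show.
The argument with two primes has no such exception.
\end{rem}

\section{The Brauer--Manin set}\label{brauer}

In this section $m\neq0,4$ and $U=U_m$. To pass from Theorem \ref{main} to
Corollary \ref{maincor} one needs only the finiteness of $\Br(U)/\Br_0(U)$, and
not its structure. This finiteness is known: see \cite[Corollary~2.3]{CWX} and
\cite[\S 2]{LM}, and see \cite{TW} for more general surfaces. The proof below
is an abridgement of those in \cite{CWX,LM}, in which an upper bound for
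$\Br(\overline U)$ replaces its computation. We use three standard facts.

\smallskip

(a) A smooth projective cubic surface over $\Qbar$ is a blow-up of the plane in
six points. Its Picard group is free of rank $7$ and its Brauer group is zero
(see \cite[Chapter~V, \S 4]{Ha} and \cite[Chapter~6]{CTS}).

(b) Let $X$ be a smooth surface over $\Q$, let $D\subset X$ be a reduced closed
curve with smooth locus $D^\circ$, and let $V=X\setminus D$. By purity, the
residue map gives an exact sequence of $g$-modules \cite[\S 3.7]{CTS}
\[
0\to\Br(\overline X)\to\Br(\overline V)\to H^1(\overline{D^\circ},\Q/\Z).
\]

(c) Let $V$ be a smooth geometrically integral $\Q$-variety such that all
invertible functions on $\overline V$ are constant. The Hochschild--Serre
spectral sequence embeds $\Br_1(V)/\Br_0(V)$ in $H^1(g,\Pic(\overline V))$
\cite[Lemma~2.1]{CTX}.

\begin{prop}\label{finite}
The group $\Br(U)/\Br_0(U)$ is finite.
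\end{prop}

\begin{proof}
Let $X\subset\mathbb P^3_\Q$ be the surface $t(x^2+y^2+z^2)-xyz=mt^3$. Then
$D=X\setminus U$ is the triangle formed by the lines $L_1,L_2,L_3$ of the plane
$t=0$ on which $x$, $y$, $z$ respectively vanish. The surface $X$ is smooth.
Indeed, a singular point on $D$ would be a vertex, and there the derivative
with respect to $t$ is nonzero. A singular point on $U$ would satisfy $2x=yz$,
$2y=xz$, $2z=xy$, whence $x^2=y^2=z^2=xyz/2\in\{0,4\}$ and $m\in\{0,4\}$.

The line $\ell_1$ given by $x=2t$, $y-z=\sqrt{m-4}\,t$ lies on $\overline X$.
It meets the plane $t=0$ transversally at $(x:y:z:t)=(0:1:1:0)$, which belongs
to $L_1$ only. Permuting the coordinates, we get lines $\ell_1,\ell_2,\ell_3$
with $(\ell_i\cdot L_j)=\delta_{ij}$. So the middle map in the exact sequence
\[
0\to\Qbar[U]^\times/\Qbar^\times\to\bigoplus_{j=1}^3\Z L_j\to
\Pic(\overline X)\to\Pic(\overline U)\to0
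\]
is a split injection of abelian groups. Thus the invertible functions on
$\overline U$ are constant, and $\Pic(\overline U)$ is free of finite rank by
(a). It follows that $H^1(g,\Pic(\overline U))$ is finite, and by (c) so is
$\Br_1(U)/\Br_0(U)$.

The curve $D^\circ$ is a disjoint union of three copies of $\mathbb G_m$ over
$\Q$. By Kummer theory,
$H^1(\overline{\mathbb G}_m,\Z/n)=\mathrm{Hom}(\mu_n,\Z/n)$. Hence
$H^1(\overline{D^\circ},\Q/\Z)$ is isomorphic to $(\Q/\Z)^3$, with complex
conjugation acting as $-1$. By (a) and (b), $\Br(\overline U)^g$ has order at
most $8$. So does its subgroup $\Br(U)/\Br_1(U)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
This is the usual argument, as in \cite[Lemma~6.5]{CWX}. By Proposition
\ref{finite}, finitely many classes generate $\Br(U)$ modulo $\Br_0(U)$. For a
suitable $N\geq1$ they extend to $\cU_m\times_\Z\Z[1/N]$. Since $\Br(\Z_p)=0$,
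they vanish on $\cU_m(\Z_p)$ for every prime $p\nmid N$. The classes in
$\Br_0(U)$ impose no condition, by the reciprocity law.

Let $S$ consist of $\infty$ and the prime factors of $N$. Whether a point lies
in $\cU_m(A_\Z)_\bullet^{\Br}$ then depends only on its components in $S$.
Being nonempty, this set projects onto $\prod_{p\notin S}\cU_m(\Z_p)$, and so
does its image in $\prod_{p<\infty}\cU_m(\Z_p)$. If $\cU_m(\Z)$ were dense in
either of them, it would be dense in $\prod_{p\notin S}\cU_m(\Z_p)$, contrary
to Theorem \ref{main}.
\end{proof}

\end{document}
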